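\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}

\title{An $e$-Positive Symmetry for Four-Row\\ Young Tableaux with Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fuchs--Yu identity, proved by Lin, Liu, Liu, Liu, and Xin, relates two classes of three-row Young tableaux with walls and is equivalent to the Pons--Batle formula for tree-child networks. We extend it to four-row skew tableaux with walls and holes in both outer rows. We prove that a generating polynomial for these tableaux is symmetric in four variables and $e$-positive, and that its $e$-coefficients, suitably normalized, count sets of lists of bounded width. The Fuchs--Yu identity and its recent generalization by Lin, Liu, and Liu each compare two coefficients of this polynomial. Our theorem is the four-variable case of an addition formula, which we prove for any number of variables.
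\end{abstract}

\noindent{\small\emph{2020 Mathematics subject classification}: Primary 05A15; Secondary 05A19, 05E05.}

\noindent{\small\emph{Keywords}: Young tableaux with walls; Symmetric functions; $e$-positivity; Lattice paths; Tree-child networks.}

\tableofcontents

\section{Introduction}

A \emph{wall} between two adjacent cells of a Young diagram removes the requirement that their entries increase. Tableaux with walls go back to Banderier, Marchal, and Wallner~\cite{BMW}; see also~\cite{BW}. The purpose of this paper is to show that an identity of Fuchs and Yu for such tableaux is a small part of a symmetry under the group $\mathfrak S_4$, and to explain this symmetry by a positive formula. We number rows from bottom to top, and write $\N=\{0,1,\ldots\}$ and $[N]=\{1,\ldots,N\}$.

\begin{dfn}\label{def:T}
Let $0\le j\le m\le n$ and $0\le l\le k\le n$. In a grid with four rows and $n$ columns, a \emph{diagram of type $(j,m,k,l)$} consists of
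\begin{itemize}
\item the last $m$ cells of row 2 and the first $k$ cells of row 3;
\item any $j$ cells of row 1, each below one of the chosen cells of row 2;
\item any $l$ cells of row 4, each above one of the chosen cells of row 3.
\end{itemize}
A \emph{tableau} is a bijective filling of such a diagram with $[j+m+k+l]$ in which columns increase upwards and rows 2 and 3 increase from left to right. Rows 1 and 4 carry walls, so there is no condition along them. Let $T_n(j,m,k,l)$ be the total number of tableaux on all $\binom mj\binom kl$ diagrams of this type. It is taken to be zero outside the stated range.
\end{dfn}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \x/\y/\v in {3/1/3,5/1/8,6/1/1,3/2/4,4/2/7,5/2/9,6/2/13,1/3/2,2/3/5,3/3/6,4/3/11,5/3/14,1/4/15,2/4/10,4/4/12}{
\draw (\x-1,\y-1) rectangle (\x,\y);
\node at (\x-0.5,\y-0.5) {\v};}
\draw[line width=2pt,red] (5,0)--(5,1);
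\draw[line width=2pt,red] (1,3)--(1,4);
\end{tikzpicture}
\caption{A tableau counted by $T_6(3,4,5,3)$. Walls are drawn in red.}
\label{fig:T}
\end{figure}

Fig.~\ref{fig:T} gives an example. Several arrays in the literature are special cases with at most three rows and $m=n$. The numbers
\[
a_{n,k}=T_n(n,n,k,0),\qquad b_{n,k}=T_n(k,n,n,0),\qquad b_{n,k,l}=T_n(0,n,k,l)
\]
were studied by Lin, Liu, Liu, Liu, and Xin~\cite{LLLLX}. Their main theorem is the identity
\begin{equation}\label{eq:FY}
2^{n-k}a_{n,k}=(n-k+1)!\,b_{n,k},\qquad 0\le k\le n,
\end{equation}
conjectured by Fuchs and Yu. By the work of Chang, Fuchs, Liu, Wallner, and Yu~\cite{CFLWY}, it is equivalent to the formula for the number of tree-child networks conjectured by Pons and Batle~\cite{PB}. That formula has since been proved combinatorially by Yu and Zhang~\cite{YZ} and bijectively by Pons Viver~\cite{Pons}, and J.~Liu~\cite{JLiu} has derived~\eqref{eq:FY} from weighted lattice paths.

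Liu, Wallner, and Yu~\cite{LWY} introduced the three-row tableaux with walls and holes counted by $d_{n,k,j}=T_n(j,n,k,0)$. The strongest generalization of~\eqref{eq:FY} that we know in the literature is due to Lin, Liu, and Liu~\cite[Theorem~1.2]{LLL}, who proved by induction and by an involution that
\begin{equation}\label{eq:LLL}
2^j(n-j+1)!\,d_{n,k,j}=2^k(n-k+1)!\,d_{n,j,k},\qquad 0\le j,k\le n.
\end{equation}

We treat all the numbers $T_n(j,m,k,l)$ at once. Collect them in the polynomial
\begin{equation}\label{eq:P}
P_n=\sum_{\substack{0\le j\le m\le n\\ 0\le l\le k\le n}}
\frac{2^{j+l}\,T_n(j,m,k,l)}{(n-m+1)!\,(n-k+1)!}\,
(y_1y_2)^j(y_1+y_2)^{m-j}(y_3y_4)^l(y_3+y_4)^{k-l}.
\end{equation}
To state our result we need a second family of objects. A \emph{list} is a word with distinct entries. A \emph{set of lists} on $[N]$ is a set partition of $[N]$ in which every block is arranged as a list. Its \emph{type} is the partition of $N$ formed by the lengths of the lists. For $0\le t\le N$, erasing the entries larger than $t$ breaks the lists into maximal nonempty factors, which we call \emph{runs}. The \emph{width} is the largest number of runs obtained as $t$ varies. For example, $\{351,\,24\}$ has type $(3,2)$ and width $3$, attained at $t=3$. Let $L_n(\lambda)$ be the number of sets of lists of type $\lambda$ and width at most $n$, with $L_n(\emptyset)=1$; see Table~\ref{tab:L}.

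\begin{table}[htbp]
\centering
\caption{The numbers $L_2(\lambda)$ for $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1\le4$.}
\label{tab:L}
\medskip
\begin{tabular}{c||c|c|c|c|c}
\hline\hline
$\lambda_1\setminus\lambda_2$&0&1&2&3&4\\ \hline
0&1&&&&\\ \hline
1&1&1&&&\\ \hline
2&2&6&12&&\\ \hline
3&6&18&84&168&\\ \hline
4&24&60&288&1248&2496\\ \hline
\end{tabular}
\end{table}

Let $\ell(\lambda)$ be the number of nonzero parts of $\lambda$, let $e_i$ be the $i$th elementary symmetric polynomial, and put $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$. Our main result is as follows.

\begin{thm}\label{thm:main}
For every $n\ge0$,
\begin{equation}\label{eq:main}
P_n=\frac1{(n+1)!}\sum_{\lambda}\frac{L_n(\lambda)}{(n+1-\ell(\lambda))!}\,e_\lambda(y_1,y_2,y_3,y_4),
\end{equation}
where $\lambda$ ranges over the partitions with at most $n$ parts, each at most $4$. In particular, $P_n$ is symmetric in $y_1,y_2,y_3,y_4$ and is $e$-positive.
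\end{thm}

To recover the earlier identities, note that only the terms of~\eqref{eq:P} with $m=n$ contain $y_1^n$. Hence
\begin{equation}\label{eq:top}
[y_1^ny_2^j]\,P_n=2^j\sum_{0\le l\le k\le n}\frac{2^l\,T_n(j,n,k,l)}{(n-k+1)!}\,(y_3y_4)^l(y_3+y_4)^{k-l}.
\end{equation}
Thus~\eqref{eq:LLL} says that the monomials $y_1^ny_2^jy_3^k$ and $y_1^ny_2^ky_3^j$ have equal coefficients in $P_n$, and~\eqref{eq:FY} is the case $j=n$. These monomials have one exponent equal to $n$ and another equal to $0$. Theorem~\ref{thm:main} removes the first restriction by admitting skew shapes, and the second by admitting a fourth row.

We single out two consequences. The four-row versions of $a_{n,k}$ and $b_{n,k}$ are
\[
A_{n,k,l}=T_n(n,n,k,l)\qquad\text{and}\qquad B_{n,j,l}=T_n(j,n,n,l).
\]

\begin{cor}\label{cor:two}
For every $n\ge0$,
\begin{align}
\sum_{0\le j,l\le n}2^{j+l}B_{n,j,l}\,u^jv^l
&=2^n\sum_{0\le l\le k\le n}\frac{2^lA_{n,k,l}}{(n-k+1)!}\,(uv)^l(u+v)^{k-l},\label{eq:fourFY}\\
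\sum_{0\le j,k\le n}\frac{2^jd_{n,k,j}}{(n-k+1)!}\,u^jv^k
&=\sum_{0\le l\le k\le n}\frac{2^l\,b_{n,k,l}}{(n-k+1)!}\,(uv)^l(u+v)^{k-l}.\label{eq:gamma}
\end{align}
\end{cor}

\begin{proof}
By~\eqref{eq:top}, the coefficient of $y_1^ny_2^jy_3^ny_4^l$ in $P_n$ is $2^{j+l}B_{n,j,l}$. By symmetry it equals that of $y_1^ny_2^ny_3^jy_4^l$, and a second use of~\eqref{eq:top} gives~\eqref{eq:fourFY}. Comparing $y_1^ny_2^jy_3^ky_4^0$ with $y_1^ny_2^0y_3^jy_4^k$ gives~\eqref{eq:gamma}.
\end{proof}

Identity~\eqref{eq:fourFY} reduces to~\eqref{eq:FY} at $v=0$. Identity~\eqref{eq:gamma} strengthens the symmetry~\eqref{eq:LLL} to $\gamma$-positivity, with $\gamma$-coefficients given by the auxiliary numbers $b_{n,k,l}$ of~\cite{LLLLX}. In particular, when $n$ and $j+k$ are fixed, the numbers $2^jd_{n,k,j}/(n-k+1)!$ form a unimodal sequence.

Four variables are not the limit of the symmetry. The general statement is obtained by replacing the columns of a tableau with lists of arbitrary length.

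\begin{dfn}\label{def:W}
Let $\alpha,\beta\in\N^{n+1}$, and let $N$ be the sum of all their components. A \emph{configuration of type $(\alpha,\beta)$} consists of a sequence of $n+1$ \emph{lower lists} of lengths $\alpha_1,\ldots,\alpha_{n+1}$ and a sequence of $n+1$ \emph{upper lists} of lengths $\beta_1,\ldots,\beta_{n+1}$, which together contain each element of $[N]$ once. Its \emph{height} at $t\in\{0,\ldots,N\}$ is
\begin{align*}
H(t)={}&\#\{\text{maximal runs of entries}>t\text{ in the lower lists}\}\\
&+\#\{\text{maximal runs of entries}\le t\text{ in the upper lists}\}.
\end{align*}
The configuration is \emph{admissible} if $H(t)\le n$ for all $t$. Let $W_n(\alpha,\beta)$ be the number of admissible configurations of type $(\alpha,\beta)$.
\end{dfn}

\begin{thm}[Addition formula]\label{thm:add}
For all $n\ge0$ and $\alpha,\beta\in\N^{n+1}$,
\begin{equation}\label{eq:add}
W_n(\alpha,\beta)=\frac1{(n+1)!}\sum_{\tau\in\mathfrak S_{n+1}}W_n(\zero,\tau\alpha+\beta),
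\end{equation}
where $\tau$ permutes the components of $\alpha$. Moreover, for any disjoint finite sets of variables $Y$ and $Z$,
\begin{equation}\label{eq:addsym}
\sum_{\alpha,\beta\in\N^{n+1}}W_n(\alpha,\beta)\,e_\alpha(Y)\,e_\beta(Z)=\sum_{\gamma\in\N^{n+1}}W_n(\zero,\gamma)\,e_\gamma(Y\cup Z).
\end{equation}
\end{thm}

Section~\ref{sec:proof} proves both theorems and applies them to tree-child networks. In Section~\ref{sec:rec} we obtain a recurrence for $B_{n,j,l}$. Section~\ref{sec:end} shows that the obvious five-row extension of Theorem~\ref{thm:main} is false, and poses two problems. Small cases are recorded in Appendix~\ref{app}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:add}}\label{sec:proof}

The proof uses neither~\eqref{eq:FY} nor~\eqref{eq:LLL}. It has four steps.
\begin{enumerate}
\item We identify tableaux with admissible configurations whose lists have length at most two (Proposition~\ref{prop:TW}).
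\item We prove a summation identity for lattice paths (Lemma~\ref{lem:path}).
\item From it we deduce that lengthening a lower list and lengthening an upper list have the same total effect on $W_n$ (Lemma~\ref{lem:transfer}). This is the main step.
\item We read this as a statement about power sums and extend it to all symmetric polynomials.
\end{enumerate}

\subsection{From tableaux to configurations}

\begin{prop}\label{prop:TW}
We have
\[
\sum_{\alpha,\beta\in\N^{n+1}}W_n(\alpha,\beta)\,e_\alpha(y_1,y_2)\,e_\beta(y_3,y_4)=(n+1)!^2\,P_n.
\]
\end{prop}

\begin{proof}
Only $\alpha,\beta\in\{0,1,2\}^{n+1}$ contribute. Suppose that $\alpha$ has $j$ twos and $m-j$ ones, and that $\beta$ has $l$ twos and $k-l$ ones. Then
\[
e_\alpha(y_1,y_2)\,e_\beta(y_3,y_4)=(y_1y_2)^j(y_1+y_2)^{m-j}(y_3y_4)^l(y_3+y_4)^{k-l}.
\]
Since $H(0)=m$ and $H(N)=k$, we may assume that $m,k\le n$.

Given a configuration of type $(\alpha,\beta)$, write each nonempty list as an increasing column. Place the lower columns so that their maxima fill the last $m$ cells of row 2 in increasing order. Place the upper columns so that their minima fill the first $k$ cells of row 3 in increasing order. The resulting filling satisfies Definition~\ref{def:T}, except possibly for the comparisons between rows 2 and 3. Each such filling arises from exactly $2^{j+l}j!\,(m-j)!\,l!\,(k-l)!$ configurations of type $(\alpha,\beta)$.

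A list of length at most two contributes at most one run. So $H(t)$ is the number of entries $>t$ in row 2 plus the number of entries $\le t$ in row 3. The former occupy a final segment of the $n$ columns, and the latter an initial segment. Therefore $H(t)\le n$ if and only if no column has an entry $>t$ in row 2 and an entry $\le t$ in row 3. This holds for all $t$ exactly when the filling is a tableau. Hence
\[
W_n(\alpha,\beta)=2^{j+l}\,j!\,(m-j)!\,l!\,(k-l)!\;T_n(j,m,k,l).
\]
There are $\frac{(n+1)!}{j!(m-j)!(n-m+1)!}$ choices of $\alpha$ and $\frac{(n+1)!}{l!(k-l)!(n-k+1)!}$ choices of $\beta$, and the result follows.
\end{proof}

\subsection{Two key lemmas}

For a function $F$ on consecutive integers, write $\delta F(x)=F(x)-F(x-1)$.

\begin{lem}\label{lem:path}
Let $N\ge0$ and $M\ge1$. Let $H:\{0,\ldots,N\}\to\mathbb Z$ and $K:\{0,\ldots,M\}\to\mathbb Z$ satisfy $|\delta H|\le1$, $|\delta K|\le1$, and $K(0)=K(M)=0$. Call a lattice path from $(0,0)$ to $(N,M)$ \emph{positive} if
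\[
g(x,y):=n+1-H(x)-K(y)
\]
is positive at each of its vertices. Among the positive paths with unit east and north steps, let $p_{\rm first}$ be the number that begin with a north step, and $p_{\rm last}$ the number that end with one. Let $D(x,y)$ be the number of positive paths that contain the diagonal step $(x-1,y-1)\to(x,y)$ and otherwise have unit east and north steps. Then
\[
(n+1-H(0))\,p_{\rm first}-(n+1-H(N))\,p_{\rm last}=\sum_{x=1}^N\sum_{y=1}^M D(x,y)\bigl(\delta H(x)-\delta K(y)\bigr).
\]
\end{lem}

\begin{proof}
Let $v_0,\ldots,v_L$ be a positive path with east and north steps. Put $\nu_i=1$ if its $i$th step is north, and $\nu_i=0$ otherwise. The total change of $g$ along the north steps is
\[
\sum_{i=1}^L\nu_i\bigl(g(v_i)-g(v_{i-1})\bigr)=K(0)-K(M)=0.
\]
Summation by parts gives
\begin{equation}\label{eq:parts}
\nu_1\,g(0,0)-\nu_L\,g(N,M)=\sum_{i=1}^{L-1}(\nu_i-\nu_{i+1})\,g(v_i).
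\end{equation}
Sum~\eqref{eq:parts} over all such paths. The left-hand side becomes that of the lemma. On the right, a turn from north to east at a vertex $v$ contributes $g(v)$, and a turn from east to north contributes $-g(v)$.

Replacing the two steps of a marked turn by a diagonal step produces a path counted by some $D(x,y)$. Conversely, take a path counted by $D(x,y)$. Its diagonal can be replaced by a turn from north to east at $(x-1,y)$, or by a turn from east to north at $(x,y-1)$. Since $g(x-1,y-1)\ge1$, the value of $g$ at each of these two corners is nonnegative. A replacement therefore fails to be positive only when its contribution would be zero. So the total contribution belonging to this path is always
\[
g(x-1,y)-g(x,y-1)=\delta H(x)-\delta K(y).\qedhere
\]
\end{proof}

For the second lemma we describe heights in another way. Border every lower list by $-\infty$ at both ends, and every upper list by $+\infty$ at both ends. An \emph{arc} is a pair of consecutive positions in a bordered list; we name it by its two entries. An empty list has one arc, whose ends are equal.

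A \emph{cut} of a finite totally ordered set splits it into an initial segment of \emph{low} elements and a final segment of \emph{high} elements, either of which may be empty. We regard $-\infty$ as low and $+\infty$ as high. An arc \emph{crosses} the cut if it has one low end and one high end. The \emph{height} of a collection of arcs at a cut is half the number of its arcs that cross the cut.

For a configuration this agrees with Definition~\ref{def:W}, because the crossing arcs are precisely the two arcs bounding each run counted there. Moreover, every $x\in[N]$ lies on two arcs, and
\begin{equation}\label{eq:nbrs}
x\text{ is the smaller end of }1+\delta H(x)\text{ arcs and the larger end of }1-\delta H(x)\text{ arcs}.
\end{equation}
Thus $H$ rises by one at a valley, falls by one at a peak, and is otherwise unchanged. This is the classical path encoding of Fran\c con and Viennot~\cite{FV}, applied to several lists at once.

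Let $\varepsilon_r$ be the $r$th unit vector of $\N^{n+1}$. Let $\chi(S)$ be $1$ if the statement $S$ is true, and $0$ otherwise.

\begin{lem}\label{lem:transfer}
For all $\alpha,\beta\in\N^{n+1}$ and $q\ge1$,
\begin{equation}\label{eq:transfer}
\sum_{r=1}^{n+1}W_n(\alpha+q\varepsilon_r,\beta)=\sum_{r=1}^{n+1}W_n(\alpha,\beta+q\varepsilon_r).
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be the sum of the components of $\alpha$ and $\beta$. A \emph{placement} $z$ is a total order on $[N]\cup\{z_1,\ldots,z_q\}$ that extends the order of $[N]$, where the $z_i$ are new symbols. The \emph{reversal} of $z$ is obtained by renaming each $z_i$ as $z_{q+1-i}$.

\medskip\noindent\emph{Step 1: Removing a factor of length $q$.}
Each side of~\eqref{eq:transfer} counts admissible configurations with a distinguished list, namely the lengthened one. Write this list with its borders as $w_0w_1\cdots w_mw_{m+1}$, where $m\ge q$. The telescoping sum
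\[
\sum_{i=0}^{m-q}\bigl(\chi(w_i<w_{i+q})-\chi(w_{i+1}<w_{i+q+1})\bigr)=\chi(w_0<w_q)-\chi(w_{m-q+1}<w_{m+1})
\]
equals $1$ for a lower list and $-1$ for an upper list.

For the term with index $i$, delete the factor $z_1\cdots z_q=w_{i+1}\cdots w_{i+q}$ and relabel the remaining entries by $[N]$, preserving their order. This gives a configuration $C$ of type $(\alpha,\beta)$, the arc $(u,v)$ of $C$ at which the deletion took place, and a placement $z$. The operation is inverted by replacing the arc with $u,z_1,\ldots,z_q,v$. Hence the left-hand side of~\eqref{eq:transfer} minus the right-hand side is $\sum_C\Delta(C)$, where $C$ ranges over all configurations of type $(\alpha,\beta)$ and
\begin{equation}\label{eq:Delta}
\Delta(C)=\sum_{(u,v)}\ \sum_z\bigl(\chi(u<z_q)-\chi(z_1<v)\bigr).
\end{equation}
Here $(u,v)$ ranges over the arcs of $C$, and $z$ over the placements whose insertion into that arc gives an admissible configuration. We fix $C$, with height function $H$, and show that $\Delta(C)=0$.

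\medskip\noindent\emph{Step 2: Replacing insertions by cycles.}
For $x\in[N]\cup\{-\infty,+\infty\}$ and a placement $z$, let $\langle x,z\rangle$ be the cycle formed by the $q+1$ arcs
\[
(x,z_1),\ (z_1,z_2),\ \ldots,\ (z_q,x).
\]
Let $\mathcal Z_x$ be the set of placements $z$ such that the heights of $C$ and $\langle x,z\rangle$ add up to at most $n$ at every cut of $[N]\cup\{z_1,\ldots,z_q\}$. Heights do not depend on the directions of arcs, so $\mathcal Z_x$ is closed under reversal.

The arc of an empty lower list contributes $|\mathcal Z_{-\infty}|$ to~\eqref{eq:Delta}, and there are $n+1-H(0)$ such lists. The arc of an empty upper list contributes $-|\mathcal Z_{+\infty}|$, and there are $n+1-H(N)$ such lists.

Any other arc $(u,v)$ has distinct ends $x_-<x_+$. If $u>v$, reindex the inner sum in~\eqref{eq:Delta} by reversal. In both cases the arc is then replaced, up to direction, by the path $x_-,z_1,\ldots,z_q,x_+$, and the summand becomes
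\[
\chi(z_1>x_+)-\chi(z_q<x_-).
\]
We treat the two terms separately.

Suppose that $z_1>x_+$, which forces $x_+\in[N]$. As $x_-<x_+<z_1$, the arc $(x_-,z_1)$ crosses each cut as many times as the arcs $(x_-,x_+)$ and $(x_+,z_1)$ do together. The height after insertion is therefore the height of $C$ plus that of $\langle x_+,z\rangle$. So the insertion is admissible if and only if $z\in\mathcal Z_{x_+}$.

Suppose that $z_q<x_-$, which forces $x_-\in[N]$. Now $(z_q,x_+)$ may be replaced by $(z_q,x_-)$ and $(x_-,x_+)$ without changing any height. So the insertion is admissible if and only if $z\in\mathcal Z_{x_-}$.

The arc thus contributes
\[
\#\{z\in\mathcal Z_{x_+}:z_1>x_+\}-\#\{z\in\mathcal Z_{x_-}:z_q<x_-\},
\]
where a term belonging to an infinite end is zero. By~\eqref{eq:nbrs}, the terms belonging to a given $x\in[N]$ add up to
\[
\sum_{z\in\mathcal Z_x}\Bigl(\bigl(1-\delta H(x)\bigr)\chi(z_1>x)-\bigl(1+\delta H(x)\bigr)\chi(z_q<x)\Bigr).
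\]
Since $\mathcal Z_x$ is closed under reversal,
\[
\sum_{z\in\mathcal Z_x}\bigl(\chi(z_1>x)+\chi(z_q<x)\bigr)=\sum_{z\in\mathcal Z_x}\bigl(\chi(z_1>x)+\chi(z_1<x)\bigr)=|\mathcal Z_x|.
\]
Put $\sigma(x,z)=\chi(z_1>x)-\chi(z_q<x)$. We have shown that
\begin{equation}\label{eq:Delta2}
\begin{split}
\Delta(C)={}&(n+1-H(0))\,|\mathcal Z_{-\infty}|-(n+1-H(N))\,|\mathcal Z_{+\infty}|\\
&-\sum_{x=1}^N\sum_{z\in\mathcal Z_x}\bigl(\delta H(x)-\sigma(x,z)\bigr).
\end{split}
\end{equation}

\medskip\noindent\emph{Step 3: Passing to lattice paths.}
Replacing the entries of $\langle x,z\rangle$ by their relative ranks gives a directed cycle on $[q+1]$, which we call the \emph{pattern} of $(x,z)$. The pattern does not record which rank belongs to $x$. Fix a pattern $\omega$, and let $K(y)$ be its height at the cut whose low part is $[y]$. Then $K$ is integer-valued, $|\delta K|\le1$, and
\[
K(0)=K(q+1)=0,\qquad K(1)=K(q)=1.
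\]
We use the notation of Lemma~\ref{lem:path}, with $M=q+1$.

Let $(x,z)$ have pattern $\omega$, where $x\in[N]$, and let $y$ be the rank of $x$ in $\langle x,z\rangle$. Read $[N]\cup\{z_1,\ldots,z_q\}$ in increasing order. Take a diagonal step for $x$, an east step for every other element of $[N]$, and a north step for every $z_i$. This gives a path from $(0,0)$ to $(N,M)$ whose only diagonal step ends at $(x,y)$. Every such path arises exactly once: the path determines $x$, $y$, and the positions of the new elements, and reading $\omega$ from $y$ then determines their names.

The vertices of the path correspond to the cuts, and the total height at the vertex $(i,j)$ is $H(i)+K(j)$. Hence $z\in\mathcal Z_x$ if and only if the path is positive. Furthermore,
\[
\sigma(x,z)=\chi(z_1>x)+\chi(z_q>x)-1=\delta K(y),
\]
by the same count as in~\eqref{eq:nbrs}. The pairs of pattern $\omega$ therefore contribute
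\[
\sum_{x,y}D(x,y)\bigl(\delta H(x)-\delta K(y)\bigr)
\]
to the double sum in~\eqref{eq:Delta2}.

If $x=-\infty$, then $x$ has rank $1$ and is always low. The same reading identifies the elements of $\mathcal Z_{-\infty}$ of pattern $\omega$ with the paths of east and north steps from $(0,1)$ to $(N,M)$ on which $g>0$. Since $g(0,0)=g(0,1)+1$, prefixing a north step shows that there are $p_{\rm first}$ of them. Likewise, the elements of $\mathcal Z_{+\infty}$ of pattern $\omega$ correspond to such paths from $(0,0)$ to $(N,q)$. Since $g(N,M)=g(N,q)+1$, there are $p_{\rm last}$ of them.

By Lemma~\ref{lem:path}, the terms of pattern $\omega$ in~\eqref{eq:Delta2} add up to zero. Summing over $\omega$ gives $\Delta(C)=0$.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:add}}]
Define a bilinear form $\Phi$ on $\mathbb Q[\theta_1,\ldots,\theta_{n+1}]$ by $\Phi(\theta^\alpha,\theta^\beta)=W_n(\alpha,\beta)$. Lemma~\ref{lem:transfer} says that
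\[
\Phi(p_qf,h)=\Phi(f,p_qh),\qquad p_q=\theta_1^q+\cdots+\theta_{n+1}^q,
\]
for all polynomials $f,h$ and all $q\ge1$. The power sums $p_q$ generate the $\mathbb Q$-algebra of symmetric polynomials. Consequently,
\begin{equation}\label{eq:move}
\Phi(f,h)=\Phi(1,fh)\qquad\text{whenever $f$ is symmetric.}
\end{equation}
Permuting the lower lists preserves heights, so $W_n(\tau\alpha,\beta)=W_n(\alpha,\beta)$. Taking $f=\sum_\tau\theta^{\tau\alpha}$ and $h=\theta^\beta$ in~\eqref{eq:move} now gives~\eqref{eq:add}.

Next extend scalars to $\mathbb Q[Y\cup Z]$, and put
\[
\Omega(Y)=\prod_{r=1}^{n+1}\prod_{y\in Y}(1+\theta_ry)=\sum_{\alpha\in\N^{n+1}}e_\alpha(Y)\,\theta^\alpha.
\]
This polynomial is symmetric in the $\theta_r$, and $\Omega(Y)\Omega(Z)=\Omega(Y\cup Z)$. Taking $f=\Omega(Y)$ and $h=\Omega(Z)$ in~\eqref{eq:move} gives~\eqref{eq:addsym}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
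Apply~\eqref{eq:addsym} with $Y=\{y_1,y_2\}$ and $Z=\{y_3,y_4\}$. By Proposition~\ref{prop:TW}, its left-hand side is $(n+1)!^2P_n$. A configuration of type $(\zero,\gamma)$ is admissible exactly when its nonempty lists form a set of lists of width at most $n$. If such a set has type $\lambda$, then $\ell(\lambda)\le n$, and its lists can be assigned to distinct positions among the $n+1$ upper positions in $(n+1)!/(n+1-\ell(\lambda))!$ ways. Finally, $e_\lambda$ vanishes in four variables when $\lambda_1>4$. Dividing by $(n+1)!^2$ yields~\eqref{eq:main}.
\end{proof}

\subsection{An application to tree-child networks}

Let $\mathcal{TC}_{n,k}$ be the set of rooted binary tree-child networks with $n$ labeled leaves and $k$ reticulation nodes, as defined in~\cite{PB}. The only fact about them that we need is \cite[Theorem~3.4]{CFLWY}, in the form
\begin{equation}\label{eq:TC}
|\mathcal{TC}_{n+1,k}|=\frac{(n+1)!}{2^{n-k}}\,b_{n,k},\qquad 0\le k\le n.
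\end{equation}
The $e$-expansion turns this into a count of linear forests.

\begin{cor}\label{cor:TC}
For $0\le k\le n$, the number $|\mathcal{TC}_{n+1,k}|$ counts the graphs on $[2n+k]$ whose components are $k$ paths with three vertices and $n-k$ paths with two vertices, and in which every initial segment $[t]$ induces a subgraph with at most $n$ components.
\end{cor}

\begin{proof}
If $\ell(\lambda)\le n$, then $y_1^ny_2^ky_3^n$ occurs in $e_\lambda$ only for $\lambda=(3^k,2^{n-k})$, where it has coefficient $1$. By~\eqref{eq:main} and~\eqref{eq:top}, we get $L_n(3^k,2^{n-k})=2^k(n+1)!\,b_{n,k}$. This equals $2^n|\mathcal{TC}_{n+1,k}|$ by~\eqref{eq:TC}. Forgetting the directions of the $n$ lists is a $2^n$-to-one map onto the graphs in the statement.
\end{proof}

For $k=0$ the condition on initial segments is automatic. Corollary~\ref{cor:TC} thus extends the classical equality between the numbers of phylogenetic trees and perfect matchings; see~\cite{DH}.

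\section{A generating function and a recurrence for $B_{n,j,l}$}\label{sec:rec}

In~\cite{LLLLX}, identity~\eqref{eq:FY} transfers an evident recurrence for $a_{n,k}$ to the numbers $b_{n,k}$. Identity~\eqref{eq:fourFY} does the same for four rows. Note that it implies $B_{n,j,l}=B_{n,l,j}$.

\begin{thm}\label{thm:rec}
For $n\ge1$ and $0\le j,l\le n+1$, put
\[
R_{n,j,l}=(n-j+2)\bigl(2B_{n,j-1,l}-(n-j+3)B_{n,j-2,l}\bigr)+4(2n+j+l-2)\,B_{n-1,j,l-1}.
\]
Then $R_{n,j,l}=R_{n,l,j}$.
\end{thm}

\begin{proof}
In a tableau counted by $A_{n,k,l}$, the largest entry lies in row 4, at the end of row 3, or at the end of row 2. In the first two cases delete its cell; in the first case the cell can be restored in $k-l+1$ positions. In the third case $k<n$, and we delete the last column, whose bottom entry can be any of the other $2n+k+l-1$ labels. Hence, for $n\ge1$ and $0\le l\le k\le n$,
\begin{equation}\label{eq:recA}
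A_{n,k,l}=(k-l+1)A_{n,k,l-1}+A_{n,k-1,l}+(2n+k+l-1)A_{n-1,k,l}.
\end{equation}
Define
\[
G_n(t,u,v)=\sum_{0\le j,l\le n}2^{j+l}B_{n,j,l}\,u^{n+1-j}v^{n+1-l}\frac{t^{2n+j+l}}{(2n+j+l)!},
\]
and write $p=u+v$ and $s=uv$. In~\eqref{eq:fourFY}, replace $(u,v)$ by $(t/u,t/v)$, multiply by $s^{n+1}t^{2n}$, and then replace each power $t^i$ by $t^i/i!$. This gives
\[
G_n=2^n\sum_{0\le l\le k\le n}2^lA_{n,k,l}\,\frac{s^{n-k+1}}{(n-k+1)!}\,p^{k-l}\,\frac{t^{2n+k+l}}{(2n+k+l)!}.
\]
Comparing coefficients of $s^{n-k}p^{k-l}t^{2n+k+l-1}$ shows that~\eqref{eq:recA} is equivalent to
\[
\partial_s(\partial_t-2\partial_p-p\,\partial_s)\,G_n=2t\,G_{n-1}.
\]
Now $\partial_u-\partial_v=(v-u)\partial_s$ and $\partial_u+\partial_v=2\partial_p+p\,\partial_s$. Multiplying by $v-u$, we obtain
\begin{equation}\label{eq:pde}
(\partial_u\partial_t-\partial_u^2)\,G_n+2tu\,G_{n-1}=(\partial_v\partial_t-\partial_v^2)\,G_n+2tv\,G_{n-1}.
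\end{equation}
The coefficient of $u^{n+1-j}v^{n+1-l}t^{2n+j+l-2}/(2n+j+l-2)!$ is $2^{j+l-2}R_{n,j,l}$ on the left and $2^{j+l-2}R_{n,l,j}$ on the right.
\end{proof}

\begin{rem}
For $0\le j,l\le n$, the relation $R_{n,j+1,l}=R_{n,l,j+1}$ expresses $B_{n,j,l}$ through $B_{n,j-1,l}$, $B_{n,j+1,l-1}$, $B_{n,j+1,l-2}$, and values with first index $n-1$. It therefore determines the whole array from $B_{0,0,0}=1$. For $l=0$ it reads
\[
(n-j+1)\bigl(2b_{n,j}-(n-j+2)b_{n,j-1}\bigr)=4(2n+j-1)\,b_{n-1,j},
\]
which is~\cite[Corollary~1.2]{LLLLX}. A differential equation for this special case appears in~\cite[Lemma~3.2]{JLiu}; equation~\eqref{eq:pde} is its four-row counterpart.
\end{rem}

\section{Concluding remarks, open problems}\label{sec:end}

Theorem~\ref{thm:add} holds for any number of variables, while Theorem~\ref{thm:main} concerns four rows. One might hope to obtain a fifth variable simply by adding another row with walls and holes below row 1. This fails.

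To see why, let $Y=\{y_1,y_2,y_5\}$ and $Z=\{y_3,y_4\}$. Modify~\eqref{eq:P} by giving a column with one, two, or three cells in or below row 2 the weight $e_1(Y)$, $2e_2(Y)$, or $c\,e_3(Y)$, respectively, where $c$ is any constant. Suppose that the resulting polynomial is symmetric for $n=2$. It reduces to $P_2$ at $y_5=0$, so in degrees at most four its $e$-expansion is the one in Appendix~\ref{app}. Expand it in products $e_\lambda(Y)e_\mu(Z)$. The coefficient of $e_3(Y)$ gives $c/(2!\,3!)=1/2$, so $c=6$. A column of three cells and an unrelated single cell have four fillings, so the coefficient of $e_3(Y)e_1(Z)$ gives $4c/(2!\,2!)=3+2$. Thus $c=5$, a contradiction. The difference from Theorem~\ref{thm:add} is that a list of length three can have two runs, whereas an increasing column cannot.

Our proof of Lemma~\ref{lem:transfer} relies on cancellation and does not give a direct bijection, although the special case~\eqref{eq:LLL} has one~\cite{LLL}.

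\begin{prob}
Find a direct bijective proof of~\eqref{eq:add}, multiplied by $(n+1)!$.
\end{prob}

\begin{prob}
Corollary~\ref{cor:TC} relates $L_n(3^k,2^{n-k})$ to tree-child networks. Is there a natural class of networks counted by $L_n(\lambda)$ for arbitrary $\lambda$?
\end{prob}

\appendix
\section{Appendix: Expansions of $P_n$ for small $n$}\label{app}

The numbers $W_n(\zero,\gamma)$ are symmetric in the components of $\gamma$, vanish when no component is zero, and satisfy $W_n(\zero,\zero)=1$. If $\gamma\ne\zero$ and $\gamma_{n+1}=0$, deleting the largest entry splits its list in two. Moving the right-hand piece to position $n+1$ gives
\[
W_n(\zero,\gamma)=\sum_{r=1}^n\ \sum_{\substack{i,i'\ge0\\ i+i'=\gamma_r-1}}W_n\bigl(\zero,(\gamma_1,\ldots,\gamma_{r-1},i,\gamma_{r+1},\ldots,\gamma_n,i')\bigr).
\]
This recurrence computes every coefficient in~\eqref{eq:main}. With $e_i=e_i(y_1,y_2,y_3,y_4)$, we have $P_0=1$ and
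\begin{align*}
P_1={}&\tfrac14+\tfrac12e_1+e_2+2e_3+4e_4,\\
P_2={}&\tfrac1{36}+\tfrac1{12}e_1+\tfrac16(e_1^2+e_2)+\bigl(e_2e_1+\tfrac12e_3\bigr)+(2e_2^2+3e_3e_1+2e_4)\\
&+(14e_3e_2+10e_4e_1)+(28e_3^2+48e_4e_2)+208e_4e_3+416e_4^2.
\end{align*}

\end{document}
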